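\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\pin}{\phi^{\rm in}}
\newcommand{\pout}{\phi^{\rm out}}

\title[Convergence of the kinetic hydrostatic reconstruction scheme]
{Unconditional convergence of the kinetic hydrostatic reconstruction scheme for the Saint-Venant system with dry areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
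\allowdisplaybreaks

\begin{abstract}
We prove that the explicit hydrostatic reconstruction scheme with kinetic flux converges strongly, up to a subsequence, to an entropy solution of the one-dimensional periodic Saint-Venant system. The data are arbitrary of finite energy, dry areas are allowed, the bottom is absolutely continuous, and the CFL number is any number less than one. This removes the hypotheses of uniform boundedness and uniformly positive depth under which convergence was obtained by Bouchut and Lh\'ebrard [Math. Comp., 90, (2021), 1119--1153]. The proof rests on an estimate for the symmetric difference of the discs that support two kinetic equilibria.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Saint-Venant system describes a shallow layer of water of depth $h\ge0$ and velocity $u$ over a bottom of height $z=z(x)$. With gravity normalized to one, it reads
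\begin{equation}\label{SV}
\pa_th+\pa_x(hu)=0,\qquad \pa_t(hu)+\pa_x\Big(hu^2+\frac{h^2}2\Big)=-hz',\qquad (t,x)\in\R_+\times\T,
\end{equation}
where $\T=\R/\mathbb Z$. These are the barotropic Euler equations with $\gamma=2$ and an external potential. Admissible solutions satisfy the energy inequality
\begin{equation}\label{EI}
\pa_tE+\pa_x\Big(\Big(E+\frac{h^2}2\Big)u\Big)\le-huz',\qquad E=\frac{hu^2}2+\frac{h^2}2 .
\end{equation}

A useful numerical method for \eqref{SV} has to keep $h$ nonnegative, handle dry areas $\{h=0\}$, and preserve lakes at rest. The hydrostatic reconstruction of Audusse, Bouchut, Bristeau, Klein and Perthame \cite{ABBKP} is a standard way to achieve this. It is often combined with the kinetic flux built on the equilibrium used by Perthame and Simeoni \cite{PS}, which belongs to the family of Bouchut \cite{B99}. For the resulting explicit scheme, a discrete energy inequality with an error term was proved in \cite{ABBS}.

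Convergence for large data is a harder question. The classical results for the Lax--Friedrichs and Godunov schemes \cite{DCL} use invariant regions to bound the approximations, and then apply compensated compactness \cite{DiP,LPS}. The kinetic flux above is designed for one entropy only, the energy, and no invariant region is available for it. Approximations with a single entropy were studied by Berthelin and Bouchut \cite{BB} and by Berthelin \cite{Ber} under a priori assumptions. The closest result to ours is that of Bouchut and Lh\'ebrard \cite{BL}. They prove convergence of the kinetic hydrostatic reconstruction scheme \emph{provided that} the numerical solutions satisfy
\begin{equation}\label{hyp}
0<h_{\min}\le h_i^n\le h_{\max},\qquad |u_i^n|\le u_{\max},
\end{equation}
uniformly in the mesh size. These bounds are not known to follow from conditions on large data, and they exclude the dry areas for which the scheme was designed. As far as we know, convergence without \eqref{hyp} has remained open, even over a flat bottom. The purpose of this paper is to prove it.

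Our starting point is an idea of Choi and Hwang \cite{CH}. To construct weak solutions of Bouchut's BGK model (see also \cite{KS}), they estimate the difference of two equilibria through the symmetric difference of the balls that support them. For $\gamma=2$ and two velocity variables, their equilibrium is the indicator function of a disc. We shall see that the energy dissipated by the scheme is, up to terms due to the bottom, a weighted area of such symmetric differences. We then show that this area controls the production of all the weak entropies we need, uniformly up to the vacuum.

\subsection{The scheme and its kinetic form}

A \emph{state} is a pair $U=(h,u)\in[0,\infty)\times\R$. We set $m=hu$, $r=\sqrt{2h}$ and $\Lambda=|u|+r$, with a subscript naming the state when needed. For $v=(\xi,\zeta)\in\R^2$, let
\[
e_U(v)=\frac12|v-(u,0)|^2-h,\qquad M_U=\mathbf 1_{\{e_U<0\}},\qquad \av{F}=\frac1{2\pi}\int_{\R^2}F\,dv .
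\]
Thus $M_U$ is the indicator function of the disc of center $(u,0)$ and radius $r$. Its moments are given in Appendix \ref{app}. Integration in $\zeta$ gives the usual equilibrium $\frac1\pi(2h-(\xi-u)^2)_+^{1/2}$.

Divide $\T$ into cells of length $\dx$ with centers $x_i$, and put $z_i=z(x_i)$. The values $(h_i^0,m_i^0)$ are the cell averages of $(h_0,h_0u_0)$. We set $u_i^n=m_i^n/h_i^n$, with $u_i^n=0$ in dry cells. At time level $n$ the reconstructed states are
\[
U_i^\pm=(h_i^\pm,u_i),\qquad h_i^\pm=(h_i-b_i^\pm)_+,\qquad b_i^\pm=(z_{i\pm1}-z_i)_+ .
\]
Define
\[
\phi_{i+1/2}=M_{U_i^+}\mathbf 1_{\xi>0}+M_{U_{i+1}^-}\mathbf 1_{\xi<0},\qquad S_i=\frac{(h_i^+)^2-(h_i^-)^2}2 .
\]
The scheme of \cite{ABBKP,ABBS,BL} is
\begin{equation}\label{scheme}
(h,m)_i^{n+1}=(h,m)_i^n-\sigma_n\av{\xi\,(1,\xi)\big(\phi_{i+1/2}^n-\phi_{i-1/2}^n\big)}+\sigma_n(0,S_i^n).
\end{equation}
The time step $\dt_n=t_{n+1}-t_n=\sigma_n\dx$, with $t_0=0$, is given by the CFL condition
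\begin{equation}\label{CFL}
\sigma_n\max_i\Lambda_i^n=\beta,\qquad \beta\in(0,1)\ \text{fixed}.
\end{equation}
We denote by $(h_\Delta,m_\Delta)$ the function equal to $(h,m)_i^n$ on the $i$-th cell for $t_n\le t<t_{n+1}$.

\subsection{Main result}

We use the following notion of solution.

\begin{definition}\label{def}
A pair $(h,u)$ with $h\ge0$ is an entropy solution of \eqref{SV} with data $(h_0,u_0)$ if:
\begin{itemize}
\item[(i)] for every $T>0$,
\[
E\in L^\infty(0,T;L^1(\T))\cap L^\infty(\T;L^1(0,T)),\qquad h^3+h|u|^3\in L^1((0,T)\times\T);
\]
\item[(ii)] \eqref{SV} holds against all test functions in $C_c^1([0,\infty)\times\T)$, with initial value $(h_0,h_0u_0)$;
\item[(iii)] for all nonnegative $\theta\in C_c^1([0,\infty)\times\T)$,
\[
\int_0^\infty\!\!\int_\T \Big(E\,\pa_t\theta+\Big(E+\frac{h^2}2\Big)u\,\pa_x\theta-huz'\theta\Big)dxdt+\int_\T E(h_0,u_0)\,\theta(0,x)\,dx\ge0 .
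\]
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $z\in W^{1,1}(\T)$ and $\beta\in(0,1)$. Suppose that
\[
h_0\ge0,\qquad \bar h:=\int_\T h_0\,dx>0,\qquad h_0u_0^2+h_0^2\in L^1(\T).
\]
Then the scheme \eqref{scheme}--\eqref{CFL} is well defined, $h_i^n\ge0$, and $t_n\to\infty$. Every sequence $\dx\to0$ has a subsequence along which, for all $T>0$ and $1\le p<3/2$,
\[
h_\Delta\to h\quad\text{in }L^{2p}((0,T)\times\T),\qquad m_\Delta\to hu\quad\text{in }L^p((0,T)\times\T),
\]
where $(h,u)$ is an entropy solution in the sense of Definition \ref{def}.
\end{theorem}

\subsection{Remarks}

\begin{itemize}
\item[(i)] Nothing is assumed about the numerical solutions. The scheme is not modified by a threshold on the depth, a cutoff on the velocity, or added viscosity.
\item[(ii)] The proof allows smaller time steps than \eqref{CFL}, as long as $t_n\to\infty$. A closed basin with reflecting walls reduces to the periodic case by extending $h,z$ evenly and $u$ oddly.
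\item[(iii)] Theorem \ref{main} includes the global existence of entropy solutions for finite-energy data over a bottom whose slope is merely integrable. The compactness theory for finite-energy solutions is due to LeFloch and Westdickenberg \cite{LW} and Chen and Perepelitsa \cite{CP}. We use the result of \cite{CP}, recalled as Theorem \ref{CPthm}.
\item[(iv)] We do not prove uniqueness of the limit or a rate. Discontinuous bottoms, other exponents $\gamma$, and two space dimensions are not covered.
\end{itemize}

\subsection{Main difficulties and strategy of the proof}

Under \eqref{hyp}, the energy dissipation bounds the squares of the jumps between cells, and Taylor's formula then bounds the production of any smooth entropy. Both steps degenerate when $h\to0$ or $\Lambda\to\infty$. We avoid jumps and work with the quantities
\begin{equation}\label{Dj}
\cD_j(\phi|V)=\av{|\xi|^je_V(\phi-M_V)}=\av{|\xi|^j|e_V|\,|\phi-M_V|},\qquad j=0,1,
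\end{equation}
defined for compactly supported $\phi$ with $0\le\phi\le1$. When $\phi=M_U$, these are weighted areas of the symmetric difference of two discs, and $\cD_0$ is the relative energy:
\begin{equation}\label{rel}
E(U|V):=\cD_0(M_U|V)=\frac{h_U}2(u_U-u_V)^2+\frac12(h_U-h_V)^2 .
\end{equation}
In \cite{CH} the symmetric difference is bounded from above for bounded macroscopic fields. Here we also need a bound from below, valid for all states. It implies that the linearization of an entropy flux around a state $V$ depends on $V$ only through errors of size $\cD_1$ (Lemma \ref{key}). Applied at each interface, this bounds the entropy production. Comparing two linearizations at an interface is a classical device of Tadmor \cite{Tad}; what is needed here is a constant independent of the states.

Three further difficulties arise. First, $z'$ is only integrable, so the errors due to the bottom must be bounded by fluxes through individual interfaces. A thin layer of water trapped between two steps has no flux, and we handle it by linearizing around a shrunken disc. Second, compensated compactness requires bounds on $h^3$ and $h|u|^3$. We derive both from a discrete interaction functional of the type introduced by Bony \cite{Bony}. For the second bound we also use an odd entropy, as in \cite{LPT}. Third, the energy flux is only known to be bounded in $L^1$, so we cannot pass to the limit in it. We pass to the limit instead in entropies whose convexity is switched off slowly on a logarithmic scale, and show that they are almost dissipated.

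\subsection{Organization of the paper}

Section \ref{sec2} proves the comparison estimate for linearized entropies. Section \ref{sec3} contains the uniform estimates for the scheme, and Section \ref{sec4} the proof of Theorem \ref{main}. Some elementary identities are collected in Appendix \ref{app}.

\section{Comparison estimate for linearized entropies}\label{sec2}

Let $d\nu=\frac2\pi\sqrt{1-s^2}\,ds$ on $[-1,1]$. For $\psi\in C^2(\R)$ and $V=(h,u)$, write $y=u+2\sqrt h\,s$ and
\begin{equation}\label{ent}
\begin{gathered}
Q_j(V)=h\int(u+\sqrt h\,s)^j\psi(y)\,d\nu\quad(j=0,1),\qquad B_V=\int\psi'(y)\,d\nu,\\
\ell_V(\xi)=\int\Big(\psi(y)+\psi'(y)(\xi-u+\sqrt h\,s)\Big)d\nu .
\end{gathered}
\end{equation}
We add a superscript $\psi$ when necessary. The pair $(Q_0,Q_1)$ is the weak entropy pair generated by $\psi$, see \cite{LPT}. The function $\ell_V$ is affine with slope $B_V$, and it equals $\nabla_{(h,m)}Q_0\cdot(1,\xi)$ if $h>0$.

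Let $\kappa\ge0$ and $a:[0,\infty)\to[0,1]$. We call $(\psi,a)$ \emph{$\kappa$-admissible} in either of two cases:
\begin{itemize}
\item[(A)] $a\equiv0$ and $|\psi''|\le\kappa$;
\item[(B)] $\psi''(\xi)=a(|\xi|)$, and $|a(\lambda)-a(\lambda')|\le\kappa|\log(\lambda/\lambda')|$ for all $\lambda,\lambda'>0$.
\end{itemize}
Case (A) will give compactness, and case (B) the energy inequality. Set
\[
a_V(v)=a(|v|+\Lambda_V),\qquad k_V=\ell_V+a_Ve_V,\qquad G_j(\phi;V)=Q_j(V)+\av{\xi^j(\phi-M_V)k_V}.
\]
In this section the constants in $\ls$ and $\simeq$ are absolute.

\begin{lemma}\label{key}
Let $(\psi,a)$ be $\kappa$-admissible.\begin{itemize}
\item[(i)] For all states $V,W$, all compactly supported $0\le\phi\le1$, and $j=0,1$,
\[
|G_j(\phi;V)-G_j(\phi;W)|\ls\kappa\big(\cD_j(\phi|V)+\cD_j(\phi|W)\big).
\]
\item[(ii)] If $V=(h,u)$, $b\ge0$ and $V^*=((h-b)_+,u)$, then $|k_V-k_{V^*}|\ls\kappa(b+|e_{V^*}|)$ a.e.
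\end{itemize}
\end{lemma}

We begin with a reduction. Let $\Psi(v)=\psi(\xi)+a(|v|)\zeta^2/2$. The objects $Q_j$, $k_V$, $G_j$ and $\Psi$ depend linearly on $(\psi,a)$. If $\psi$ is a polynomial of degree at most two and $a\equiv\psi''$, then $k_V=\Psi$ and $G_j(\phi;V)=\av{\xi^j\phi\Psi}$ for every $V$, by Lemma \ref{mom}. Subtracting such a pair therefore does not change the differences we have to estimate. Given $\lambda>0$ and $u\in\R$, we \emph{normalize at $(\lambda,u)$} by subtracting the pair that makes $a(\lambda)=\psi(u)=\psi'(u)=0$. The normalized pair satisfies
\begin{equation}\label{norm}
|a(\lambda')|\le\kappa\Big|\log\frac{\lambda'}\lambda\Big|,\qquad
\int_I|\psi''|\ls\kappa|I|\quad\text{for intervals $I$ with }\max_I|\xi|\simeq\lambda .
\end{equation}
Indeed, $|\psi''(\xi)|\le\kappa(1+|\log(|\xi|/\lambda)|)$, and the mean of $|\log(|\xi|/\max_I|\xi|)|$ over any interval $I$ is at most $4$.

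By symmetry we assume $r_V\le r_W$ in (i), and we put
\[
\delta=|u_V-u_W|+r_W-r_V .
\]

\subsection{A lower bound on the symmetric difference}

\begin{lemma}\label{geo}
Let $X=\cD_j(\phi|V)+\cD_j(\phi|W)$. Then
\begin{equation}\label{geo1}
\Lambda_W^j\,r_W^2\min(\delta,r_W)^2\ls X .
\end{equation}
If $\delta\ge r_W/2$, then also $\Lambda_V^jh_V^2+\Lambda_W^jh_W^2\ls X$.
\end{lemma}

\begin{proof}
We may assume $r:=r_W>0$, $\delta>0$ and, by reflection, $u_V\ge u_W$. By \eqref{Dj},
\[
X\ge\av{|\xi|^j\min(|e_V|,|e_W|)\,|M_V-M_W|}.
\]
Let $\delta'=\min(\delta,r)$, and consider the sector
\[
v=(u_W,0)+\rho\omega,\qquad |\omega|=1,\quad\omega_1\le-\tfrac12,\quad r-\tfrac{\delta'}4\le\rho\le r-\tfrac{\delta'}8 .
\]
There $-e_W\ge r\delta'/16$. Projecting on $\omega$, we find
\[
|v-(u_V,0)|\ge\rho+\tfrac12(u_V-u_W)\ge\max\Big(r_V+\frac{\delta'}4,\frac{3r}4\Big),
\]
so that $e_V\ge r\delta'/16$. The sector has area $\simeq r\delta'$. The mean of $|u+\rho\omega_1|$ over the arc $\{\omega_1\le-1/2\}$ is a norm of $(u,\rho)\in\R^2$, so the mean of $|\xi|$ over the sector is $\simeq\Lambda_W$. This proves \eqref{geo1}.

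Let $\delta\ge r/2$. Then \eqref{geo1} gives $\Lambda_W^jh_W^2\ls X$. If $u_V-u_W\le4r$, then $\Lambda_V\le5\Lambda_W$ and we are done. Otherwise $e_W\ge4r^2\ge|e_V|$ on the disc of $V$, and $X\ge\av{|\xi|^j|e_V|M_V}\simeq\Lambda_V^jh_V^2$.
\end{proof}

\subsection{Proof of Lemma \ref{key} (i) in the case $\delta\ge r_W/2$}

For any state $V=(h,u)$, let $\varrho_V=|v-(u,0)|+r_V$. We claim that
\begin{equation}\label{point}
|k_V-\Psi|\ls\kappa\varrho_V^2,\qquad \big|Q_j(V)-\av{\xi^jM_V\Psi}\big|\ls\kappa\Lambda_V^jh^2 .
\end{equation}

$\bullet$ Estimate of $k_V-\Psi$: Fix $v$ with $\zeta\ne0$, and normalize at $(|v|+\Lambda_V,u)$, so that $a_V(v)=0$. By \eqref{norm} on $I=[u-2\varrho_V,u+2\varrho_V]$, we have $|\psi'|\ls\kappa\varrho_V$ and $|\psi|\ls\kappa\varrho_V^2$ on $I$. Hence $|\ell_V(\xi)|+|\psi(\xi)|\ls\kappa\varrho_V^2$. Since $\Lambda_V\le|v|+\varrho_V$, we also have
\[
|a(|v|)|\,\zeta^2\le\kappa\zeta^2\log(2+\varrho_V/|v|)\le2\kappa\varrho_V^2 .
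\]

$\bullet$ Estimate of $Q_j$: We may assume $h>0$. Normalize at $(\Lambda_V,u)$. Then $|\psi|\ls\kappa h$ on $[u-2r_V,u+2r_V]$. On the disc, $|v|\le\Lambda_V\le|v|+2r_V$, so $|a(|v|)|\zeta^2\ls\kappa h$. Both $Q_j(V)$ and $\av{\xi^jM_V\Psi}$ are therefore $O(\kappa\Lambda_V^jh^2)$.

This proves \eqref{point}. On the disc $\{e_V<h\}$, of area $4\pi h$, we have $\varrho_V^2\ls h$ and $|\xi|\ls\Lambda_V$. Outside it, $\varrho_V^2\ls e_V$. Hence, for every state $V$,
\begin{equation}\label{far}
\big|G_j(\phi;V)-\av{\xi^j\phi\Psi}\big|\ls\kappa\big(\cD_j(\phi|V)+\Lambda_V^jh_V^2\big).
\end{equation}
We apply this to $V$ and $W$, and conclude by the second part of Lemma \ref{geo}.

\subsection{Proof of Lemma \ref{key} (i) in the case $\delta<r_W/2$}

Write $r=r_W$ and $\lambda=\Lambda_W$, and normalize at $(\lambda,u_W)$. We treat the two parts of $k=\ell+ae$ separately.

$\bullet$ Terms containing $\ell$: Join $V$ to $W$ by a segment $V_\tau$, $0\le\tau\le1$, in the variables $(c,u)$, where $c=\sqrt h$. Along it $c\simeq r$, and all the points $y$ lie in $[u_W-2r,u_W+2r]$. By \eqref{norm}, $|\psi'(y)|\ls\kappa r$ and $\int|\psi''(y)|\,d\nu\ls\kappa$. Therefore
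\begin{equation}\label{dl}
|\pa_\tau\ell_{V_\tau}|=\Big|\int\Big(3\dot c\,s\,\psi'(y)+\psi''(y)\,\dot y\,(\xi-u+cs)\Big)d\nu\Big|\ls\kappa\delta\varrho_W .
\end{equation}
The entropy relation \eqref{entrel} gives
\[
\frac d{d\tau}\Big(Q_j(V_\tau)+\av{\xi^j(\phi-M_{V_\tau})\ell_{V_\tau}}\Big)=\av{\xi^j(\phi-M_{V_\tau})\,\pa_\tau\ell_{V_\tau}}.
\]
Consider the annulus $\big||v-(u_W,0)|-r\big|\le\delta$. Outside it, $M_{V_\tau}=M_W$ and $\delta\varrho_W\le2|e_W|$. It has area $4\pi r\delta$, and on it $\varrho_W\ls r$ and $|\xi|\ls\lambda$. The derivative above is thus
\[
O\big(\kappa\cD_j(\phi|W)+\kappa\lambda^jr^2\delta^2\big),
\]
which is $O(\kappa X)$ by \eqref{geo1}.

$\bullet$ Terms containing $a$: Since $\lambda/2\le\Lambda_V\le3\lambda/2$, we have $|a_V|+|a_W|\ls\kappa(1+|v|/\lambda)$ and $|a_V-a_W|\ls\kappa$. For $|v|>4\lambda$ we have $M_V=M_W=0$, $e_V\simeq e_W\simeq|v|^2$ and $|e_V-e_W|\ls\lambda|v|$. Considering $|v|\le4\lambda$ and $|v|>4\lambda$ separately, we obtain
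\begin{equation}\label{ae}
|a_Ve_V-a_We_W|\ls\kappa(|e_V|+|e_W|)
\end{equation}
and
\[
|a_Ve_V(\phi-M_V)-a_We_W(\phi-M_W)|\ls\kappa\big(|e_V||\phi-M_V|+|e_W||\phi-M_W|\big).
\]
Integration against $|\xi|^j$ completes the proof of (i).

\subsection{Proof of Lemma \ref{key} (ii)}

Note that $0\le e_{V^*}-e_V\le b$. If $h\le2b$, then $\varrho_{V^*}^2\le\varrho_V^2\ls b+|e_{V^*}|$, and \eqref{point} gives the result. If $h>2b$, then $\delta=r_V-r_{V^*}$ satisfies $\delta<r_V/2$ and $\delta r_V\le2b$. Hence $\delta\varrho_V\ls b$ on $\{e_V<h\}$, and $\delta\varrho_V\ls e_V$ elsewhere. The result follows from \eqref{dl} and \eqref{ae} for the pair $(V^*,V)$. \qed

\section{Uniform estimates for the scheme}\label{sec3}

We usually omit the indices $i,n$, and write
\begin{gather*}
U=(h,u)=U_i^n,\qquad V=U_i^{n+1},\qquad b=\max(b_i^+,b_i^-),\qquad H=1+h_V,\\
\phi^\pm=\phi_{i\pm1/2}^n,\qquad\bar\phi=\tfrac12(\phi^++\phi^-),\qquad J=\av{|\xi|\bar\phi},\qquad\Pi=\av{\xi^2\bar\phi}.
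\end{gather*}
The shrunken states are $U^*=(h^*,u)=((h-b)_+,u)$ and $V^*=((h_V-b)_+,u_V)$. The dissipation is measured by
\[
\cN=E(U|V)+\sigma\cD_1(\phi^+|V^*)+\sigma\cD_1(\phi^-|V^*),\qquad D_i=(\cN_{i-1}+\cN_i)/\sigma .
\]
Since $z\in W^{1,1}$,
\begin{equation}\label{b}
\sum_ib_i\le\|z'\|_{L^1},\qquad\max_ib_i\to0\quad\text{as }\dx\to0 .
\end{equation}

Fix $T>0$, and let $N$ be the first index with $t_N\ge T$; it exists by Section \ref{sec31}. Sums in $n$ run over $n<N$. From now on constants may depend on $T$, $\beta$, $\|z'\|_{L^1}$, $\bar h$ and the initial energy, but not on $\dx$. We identify arrays with piecewise constant functions, so that $\iint X=\sum_{n,i}\dt_n\dx X_i^n$. An array is called \emph{summable} if $\sum_{n,i}\dx|X_i^n|\le C$.

\begin{proposition}\label{prop}
The following estimates hold.
\begin{itemize}
\item[(i)] We have
\[
\max_{n\le N}\sum_i\dx\,E(U_i^n)+\max_i\sum_n\dt_n\big(\Pi_i^n+(h_i^n)^2\big)\le C .
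\]
The arrays $\cN$, $\sigma bJ$ and $\sigma(1+\Lambda_V)S$ are summable. In particular,
\begin{equation}\label{small}
\iint D\ls\dx,\qquad H^2+E(U)\ls1/\dx .
\end{equation}
\item[(ii)] Let $(\psi,a)$ be $\kappa$-admissible, $G_{i+1/2}=G_1(\phi_{i+1/2};V_i^*)$ and $f=M_U-\sigma\xi(\phi^+-\phi^-)$. Then
\begin{equation}\label{bal}
Q_0(V)-Q_0(U)+\sigma(G_{i+1/2}-G_{i-1/2})=\sigma B_VS-\av{a_Ve_V(f-M_V)}+\kappa R,
\end{equation}
where $R$ is summable with a constant independent of $(\psi,a)$ and $\kappa$.
\item[(iii)] We have $\iint\big(H^3+h^3+h^*|u|^3+\av{|\xi|^3\bar\phi}\big)\le C$.
\end{itemize}
\end{proposition}

\subsection{Positivity and time steps}\label{sec31}

Let $\pout=\phi^+\mathbf 1_{\xi>0}+\phi^-\mathbf 1_{\xi<0}$ and $\pin=2\bar\phi-\pout$. Then
\begin{equation}\label{f}
M_{U^*}\le\pout\le M_U,\qquad f=M_U+\sigma|\xi|(\pin-\pout),\qquad\av{(1,\xi)f}=(h_V,m_V-\sigma S).
\end{equation}
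Moreover, $|S|\le\min(bh,h^2/2)$. By \eqref{CFL}, the functions $M_U$, $\pin$ and $\pout$ vanish outside the strip $\sigma|\xi|\le\beta$. Hence
\[
f\ge(1-\beta)M_U,\qquad (1-\beta)h\le h_V\le h_{i-1}+h_i+h_{i+1}.
\]
If $h_V=0$, then $f=0$ and $S=0$, so $m_V=0$. Mass is conserved, so $\max_i\Lambda_i^n\ge(2\bar h)^{1/2}$. The scheme is therefore well defined, and $\sigma\ls1$. From \eqref{f} we also get
\[
|u_V|\le\max_i\Lambda_i^n+\frac{\sigma h}{2(1-\beta)},\qquad\text{and hence}\qquad\sigma\Lambda_V\ls1 .
\]
All depths are at most $\bar h/\dx$. For fixed $\dx$, it follows that $\max_i\Lambda_i^n$ grows at most linearly in $n$. Thus $\sum_{n\ge0}\dt_n=\infty$.

\subsection{Proof of Proposition \ref{prop} (i)}

Since $|v|^2/2-e_V$ is an affine function of $\xi$ with slope $u_V$, \eqref{f} gives
\begin{equation}\label{en}
E(V)-E(U)+\frac\sigma2\av{\xi|v|^2(\phi^+-\phi^-)}=\sigma u_VS-\av{e_V(f-M_V)}.
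\end{equation}
Write $w=u-u_V$. From the definition of $e$ and \eqref{rel},
\begin{equation}\label{ee}
\Big|e_V-e_U-\frac{w^2}2\Big|\le r_U|w|+|h-h_V|\le4E(U|V)^{1/2}\qquad\text{on the disc of }U,
\end{equation}
and
\begin{equation}\label{contr}
E(U^*|V^*)+(h-h^*)\frac{w^2}2\le E(U|V).
\end{equation}

$\bullet$ Estimate of the dissipation: We claim that
\begin{equation}\label{coer}
\av{e_V(f-M_V)}\ge c\,\cN-C\sigma bJ
\end{equation}
for some $c>0$. Let $\cD'$ denote $\cD_1$ with the integral restricted to the strip $\sigma|\xi|\le\beta$. Since $0\le e_{V^*}-e_V\le b$,
\begin{equation}\label{c1}
\av{e_V(f-M_V)}\ge E(U|V)+\sigma\cD'(\pin|V^*)-\sigma\cD'(\pout|V^*)-2\sigma bJ .
\end{equation}
The number $\mu=\sigma\av{|\xi|(\pout-M_{U^*})}\ge0$ satisfies $\mu\le\beta(h-h^*)\le b$ and $\mu\le2\sigma J$. Using \eqref{ee} and then \eqref{contr}, we find
\begin{align}
\sigma\cD'(\pout|V^*)&\le\beta E(U^*|V^*)+\sigma\av{|\xi|(\pout-M_{U^*})e_{V^*}}\notag\\
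&\le\beta E(U^*|V^*)+\mu\Big(\frac{w^2}2+4E(U|V)^{1/2}+b\Big)\label{c2}\\
&\le\frac{1+\beta}2E(U|V)+C\sigma bJ .\notag
\end{align}
Outside the strip, $\pin=\pout=M_{U^*}=0$. Since $\sigma\Lambda_V\ls1$, this region contributes at most $CE(U^*|V^*)$ to $\sigma\cD_1(\pin|V^*)+\sigma\cD_1(\pout|V^*)$. That sum equals $\cN-E(U|V)$. Thus \eqref{c1} and \eqref{c2} imply \eqref{coer}.

$\bullet$ Estimate of the source: If $u>0$ and $S>0$, then
\[
uS\le b\,h^+u\le b\av{\xi_+M_{U^+}}\le2bJ .
\]
The case $u<0$, $S<0$ is symmetric. Hence $uS\le4bJ-|uS|$ in all cases. Since $\sigma b\ls1$, we also have, for any $\varepsilon>0$,
\begin{equation}\label{wS}
\sigma|wS|\le\sigma bh|w|\le\varepsilon E(U|V)+C_\varepsilon\sigma bh .
\end{equation}
Let $\mathcal E=\max_{n\le N}\sum_i\dx E(U_i^n)$. The discrete initial energy is bounded by Jensen's inequality. Summing \eqref{en} up to each level $n\le N$, we obtain
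\begin{equation}\label{en2}
\mathcal E+\sum_{n,i}\dx\big(\cN+\sigma|uS|\big)\ls1+\sum_ib_i\sum_n\dt_n(h+J).
\end{equation}

$\bullet$ Estimate of the fluxes: Let $P_i=\sum_n\dt_n\av{\xi^2\phi^n_{i+1/2}}$ and $P=\max_iP_i$. By \eqref{f},
\begin{equation}\label{Pi}
h^*u^2+\tfrac12(h^*)^2\le2\Pi .
\end{equation}
Hence $\sum_n\dt_nh^2\ls1+P$ for every $i$. The mean of $P_i$ is $O(\mathcal E)$, and the momentum equation in \eqref{scheme} gives
\[
P_i-P_{i-1}=-\dx(m_i^N-m_i^0)+\sum_n\dt_nS_i^n .
\]
With $|S|\le bh$ and \eqref{b}, we get $P\ls1+\mathcal E+(1+P)^{1/2}$, and so $P\ls1+\mathcal E$. Since $J^2\le\Pi\,(h_{i-1}+h_i+h_{i+1})$, it follows that
\[
\sum_n\dt_n(h+J)\ls(1+\mathcal E)^{3/4}\qquad\text{for every }i .
\]
Now \eqref{en2} gives $\mathcal E\le C$. Hence $P\le C$, and $\cN$, $\sigma bJ$, $\sigma b(1+h^2)$ and $\sigma uS$ are summable. So is $\sigma(1+\Lambda_V)S$, by \eqref{wS} and the bound $\sigma(1+r_V)|S|\ls\sigma b(1+h^2)+E(U|V)$. \qed

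\subsection{Proof of Proposition \ref{prop} (ii)}

We compute $\av{(f-M_V)k_V}$ in two ways. By \eqref{f}, it equals $-\sigma B_VS+\av{a_Ve_V(f-M_V)}$. By the definition of $f$, it also equals
\[
G_0(M_U;V)-Q_0(V)-\sigma\big(G_1(\phi^+;V^*)-G_1(\phi^-;V^*)\big)-\sigma\av{\xi(\phi^+-\phi^-)(k_V-k_{V^*})}.
\]
Since $G_0(M_U;U)=Q_0(U)$, Lemma \ref{key} (i) gives
\begin{equation}\label{swap}
|G_0(M_U;V)-Q_0(U)|\ls\kappa E(U|V),\qquad|G_1(\phi^-;V^*)-G_{i-1/2}|\ls\kappa D .
\end{equation}
For the last term we use Lemma \ref{key} (ii). We bound $|\phi^+-\phi^-|$ by $2\bar\phi$ where it multiplies $b$, and by $|\phi^+-M_{V^*}|+|\phi^--M_{V^*}|$ where it multiplies $|e_{V^*}|$. That term is then $O(\kappa(\sigma bJ+\cN))$. So \eqref{bal} holds with $|R|\ls\sigma D+\sigma bJ$. \qed

\subsection{Proof of Proposition \ref{prop} (iii)}

For an interface array $A$ we write $A_i=(A_{i+1/2}+A_{i-1/2})/2$. The spatial mean of an array is denoted by $[\,\cdot\,]$.

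\begin{lemma}\label{inter}
Suppose that $\alpha_i^{n+1}-\alpha_i^n+\sigma_n(A_{i+1/2}^n-A_{i-1/2}^n)$ is summable and that $[\,|\alpha^n|\,]\le C$ for $n\le N$. Suppose the same for $(\alpha',A')$. Then
\[
\Big|\iint\Big((\alpha^n_i-[\alpha^n])A_i'^{\,n}-\alpha_i'^{\,n+1}(A^n_i-[A^n])\Big)\Big|\le C .
\]
\end{lemma}

\begin{proof}
Let $Y$ have zero mean and satisfy $Y_{i+1/2}-Y_{i-1/2}=\dx(\alpha_i-[\alpha])$. Then $|Y|\le C$, and
\[
Y^{n+1}-Y^n=-\dt_n(A^n-[A^n])+\epsilon^n,\qquad\sum_n\max|\epsilon^n|\le C .
\]
The numbers $I^n=\sum_i\dx\,\alpha_i'^{\,n}Y_i^n$ are bounded, and
\[
I^{n+1}-I^n=\sum_i\dx\,(\alpha_i'^{\,n+1}-\alpha_i'^{\,n})Y_i^n+\sum_i\dx\,\alpha_i'^{\,n+1}(Y_i^{n+1}-Y_i^n).
\]
We insert the equation for $\alpha'$, sum by parts in $i$, and sum over $n$.
\end{proof}

Below we write $e=e_{V^*}$. We shall use that
\begin{equation}\label{lev}
\av{\mathbf 1_{|e|\le1}}\le2,\qquad|\xi-u_V|\ls H^{1/2}(1+|e|).
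\end{equation}

$\bullet$ Estimate of $H^3$: Apply Lemma \ref{inter} to the two equations \eqref{scheme}, with $\alpha=h$ and $\alpha'=m$. The terms containing means are bounded by the energy estimate. Thus
\[
\iint\Big(h_V\av{\xi(\xi-u_V)\bar\phi}+(h-h_V)\Pi\Big)\le C .
\]
By part (i),
\[
\iint|h-h_V|\Pi\le\sum_{n,i}\dx\big((h-h_V)^2+(\dt_n\Pi)^2\big)\le C .
\]
Next, $\av{\xi(\xi-u_V)M_{V^*}}=h_{V^*}^2/2$. We split the remaining integral into $\{|e|\le1\}$, where we use the Cauchy--Schwarz inequality, and $\{|e|>1\}$. By \eqref{lev},
\[
h_V\big|\av{\xi(\xi-u_V)(\bar\phi-M_{V^*})}\big|\ls H^{3/2}\big(\Pi+E(V)\big)^{1/2}+H^{3/2}D .
\]
By \eqref{small}, $\iint H^{3/2}D\le C$. Since $h_Vh_{V^*}^2\ge cH^3-C$, Young's inequality gives $\iint H^3\le C$. The bound on $h^3$ follows from $h\ls H$.

$\bullet$ Estimate of the cubic moment: Let $\psi_1(\xi)=\xi\sqrt{1+\xi^2}$. Let $\psi_0\in C_c^2(-2K,2K)$ satisfy $0\le\psi_0\le1$ and $\psi_0=1$ on $[-K,K]$. We have $Q_0^{\psi_0}(V)=h_V$ when $|u_V|+2\sqrt{h_V}\le K$, and the other cells carry a mass $O(K^{-2})$. We can therefore fix $K$ such that
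\begin{equation}\label{bulk}
\bar h/2\le[Q_0^{\psi_0}(V)]\le\bar h .
\end{equation}
Take $a=0$ for both functions. By parts (i) and (ii), Lemma \ref{inter} applies to $(\alpha,A)=(Q_0^{\psi_1},G^{\psi_1})$ and $(\alpha',A')=(Q_0^{\psi_0},G^{\psi_0})$. By \eqref{swap},
\[
A_i=G_1^{\psi_1}(\bar\phi;V^*)+O(D),\qquad A_i'=G_1^{\psi_0}(\bar\phi;V^*)+O(D).
\]
If $|u_V|>2K+2\sqrt{h_V}$, then $Q_0^{\psi_0}(V)=0$ and $A_i'=O(D)$. In the remaining cells $\Lambda_V\ls H^{1/2}$, and \eqref{lev} gives
\[
\av{|\xi|(1+|e|)|\bar\phi-M_{V^*}|}\ls H^{1/2}+D .
\]
Since $\nu$ has a bounded density, any fixed $\psi\in C_c^2$ satisfies, for all states $W$,
\begin{equation}\label{cpt}
|Q_0(W)|\ls\frac{h_W}{\sqrt{1+h_W}},\qquad|Q_1(W)|\ls h_W,\qquad|\ell_W|\ls1+\frac{|\xi-u_W|}{\sqrt{1+h_W}},
\end{equation}
and these functions vanish unless $\Lambda_W\ls\sqrt{1+h_W}$. In the remaining cells we thus have $|\ell^{\psi_0}_{V^*}|\ls1+|e|$ and, directly from \eqref{ent}, $|\ell^{\psi_1}_{V^*}|\ls H(1+|e|)$. It follows that, in these cells,
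\[
|A_i'|\ls H+D,\quad|A_i|\ls H^{5/2}+HD,\quad Q_0^{\psi_0}(V)\ls H^{1/2},\quad E(U)\ls H^2+E(U|V).
\]
Recall that $E(U|V)\ls D$, and note that $|Q_0^{\psi_1}|\ls1+E$. With \eqref{small}, we obtain in all cells
\[
\big(1+|Q_0^{\psi_1}(U)|\big)|A_i'|+Q_0^{\psi_0}(V)|A_i|\ls H^3+D/\dx .
\]
The right side has bounded integral, so Lemma \ref{inter} yields
\[
\sum_n\dt_n\,[Q_0^{\psi_0}(V)]\,[G^{\psi_1}]\le C .
\]
Finally, \eqref{far} and $\Lambda_Vh_V^2\ls E(V)+H^3$ give
\[
G^{\psi_1}_{i+1/2}\ge\av{|\xi|^3\phi^+}-C\big(D+E(V)+H^3\big).
\]
With \eqref{bulk}, this proves $\iint\av{|\xi|^3\bar\phi}\le C$. By Jensen's inequality and \eqref{f},
\[
h^*|u|^3\le\av{|\xi|^3M_{U^*}}\le2\av{|\xi|^3\bar\phi},
\]
which completes the proof. \qed

\section{Proof of Theorem \ref{main}}\label{sec4}

The first assertion was proved in Section \ref{sec31}. We now let $\dx\to0$. Lebesgue spaces are taken on $(0,T)\times\T$, with $T$ arbitrary, and constants may depend on a fixed $\psi$.

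\subsection{Consistency}

Let $\widehat Q$ be the interpolant of $Q_0(U_i^n)$ that is piecewise affine in $t$ and constant in $x$ on each cell. Let $\widehat G$ be the interpolant of $G^n_{i+1/2}$ that is piecewise affine in $x$ and constant in $t$ on each step. Then \eqref{bal} becomes
\begin{equation}\label{pde}
\pa_t\widehat Q+\pa_x\widehat G=\frac{B_VS}{\dx}-\frac{\av{a_Ve_V(f-M_V)}}{\dt}+\frac{\kappa R}{\dt}.
\end{equation}

\begin{lemma}\label{cons}
In the variables $(h,m)$, the differences $U-U^*$ and $U-V$ tend to zero in $L^1$. If $(\psi,a)$ is admissible and $\psi''$ has compact support, then
\[
\widehat Q-Q_0(U^*)\to0\quad\text{and}\quad\widehat G-Q_1(U^*)\to0\qquad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
We have $(h-h^*)(1+\Lambda_U)\ls b^{1/2}(1+E(U))^{1/2}$, which tends to zero in $L^2$. By \eqref{small}, $D$ and $E(U|V)$ tend to zero in $L^1$. Hence $h-h_V\to0$ in $L^2$. Since $|h-h_V|\ls h_V$, we also have
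\[
|m-m_V|\ls\big(hE(U|V)\big)^{1/2}+\big(|h-h_V|E(V)\big)^{1/2}\to0\quad\text{in }L^1 .
\]

The functions $\psi'(y)$ and $\psi(y)-y\psi'(y)$ are bounded, so \eqref{ent} gives
\begin{equation}\label{lin}
|\ell_W(\xi)|\ls1+r_W+|\xi|\qquad\text{for all states }W .
\end{equation}
At fixed velocity, $\pa_hQ_0(W)=\ell_W(u_W)$. Hence $Q_0(U)-Q_0(U^*)\to0$ in $L^2$. Applying \eqref{swap} to the pair $(\psi,0)$, we find
\[
|Q_0(U)-Q_0(V)|\ls H^{1/2}|h-h_V|+|m-m_V|+E(U|V)\to0\quad\text{in }L^1 .
\]
This proves the assertion on $\widehat Q$.

Let $\phi$ be $\phi^+$ or $\phi^-$, and put $Z_j=\av{|\xi|^j|\phi-M_{U^*}|}$. We compare both $\phi$ and $M_{U^*}$ with $M_{V^*}$, and remove the sets $\{|e_{V^*}|\le\varepsilon\}$ and $\{|\xi|\le\varepsilon\}$. For $0<\varepsilon<1$ this gives
\[
Z_0\ls\varepsilon^{-2}D+\varepsilon\,(H+h_{i-1}+h_{i+1})^{1/2}.
\]
So $Z_0\to0$ in $L^1$. By Proposition \ref{prop} (iii), $Z_0$ is bounded in $L^3$ and $Z_3$ is bounded in $L^1$. Thus $Z_0\to0$ in $L^2$. By H\"older's inequality, $Z_1\to0$ in $L^{3/2}$ and $Z_2\to0$ in $L^1$.

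Since $\sigma(\Lambda_U+\Lambda_V)\ls1$, \eqref{contr} gives $\cD_1(M_{U^*}|V^*)\ls D$. Lemma \ref{key} (i) then shows that $G_1(M_{U^*};V^*)=Q_1(U^*)+O(D)$. Moreover,
\[
G_1(\phi;V^*)-G_1(M_{U^*};V^*)=\av{\xi(\phi-M_{U^*})\ell_{V^*}}+O(D).
\]
By \eqref{swap} and \eqref{lin}, we conclude that $|G_{i\pm1/2}-Q_1(U^*)|\ls D+H^{1/2}Z_1+Z_2\to0$ in $L^1$.
\end{proof}

\subsection{Strong compactness}

We recall the compensated compactness theorem of Chen and Perepelitsa \cite[Sections 5--7]{CP} in the case $\gamma=2$. Their normalization corresponds to $\rho=4h$.

\begin{theorem}[\cite{CP}]\label{CPthm}
Let $U_k=(h_k,u_k)$, $h_k\ge0$, be measurable functions on $(0,\infty)\times\R$. Suppose that $h_k^3+h_k|u_k|^3$ is bounded in $L^1((0,T)\times(-L,L))$ for all $T,L$. Suppose also that, for every $\psi\in C_c^2(\R)$, the sequence $\pa_tQ_0^\psi(U_k)+\pa_xQ_1^\psi(U_k)$ is precompact in $H^{-1}_{\rm loc}$. Then a subsequence of $(h_k,h_ku_k)$ converges almost everywhere.
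\end{theorem}

We apply it to the periodic extensions of $U^*$. The first hypothesis is Proposition \ref{prop} (iii). For the second, let $\psi\in C_c^2$ and $a=0$. The right side of \eqref{pde} is bounded in $L^1$, hence precompact in $W^{-1,p}_{\rm loc}$ for $1<p<2$. By \eqref{cpt} and the support property stated after it, $\widehat Q$, $Q_0(U^*)$ and $Q_1(U^*)$ are bounded in $L^3$, and
\[
|G_{i+1/2}|\ls H^2+\av{(1+\xi^2)\phi^+}.
\]
Since $\av{\xi^2\phi^+}\le\av{\phi^+}^{1/3}\av{|\xi|^3\phi^+}^{2/3}$, the function $\widehat G$ is bounded in $L^{9/7}$. The last two convergences in Lemma \ref{cons} therefore hold in $L^{6/5}$.

Thus $\pa_tQ_0(U^*)+\pa_xQ_1(U^*)$ is precompact in $W^{-1,6/5}_{\rm loc}$ and bounded in $W^{-1,3}_{\rm loc}$. By interpolation, as in Murat's lemma \cite{Mu}, it is precompact in $H^{-1}_{\rm loc}$.

From here on we write $h_\Delta$, $U^*_\Delta$ for the discrete quantities and $(h,m)$ for the limit. By Theorem \ref{CPthm} and Lemma \ref{cons}, along a subsequence $U_\Delta^*$, $U_\Delta$ and $V_\Delta$ converge a.e.\ to the same limit $(h,m)$ in conservative variables. The energy bound and Fatou's lemma show that $m=0$ a.e.\ on $\{h=0\}$. We put $u=m/h$ on $\{h>0\}$, and $u=0$ elsewhere. Definition \ref{def} (i) follows from Proposition \ref{prop}, \eqref{Pi} and Fatou's lemma. Since $h_\Delta$ is bounded in $L^3$ and $|m_\Delta|\le(2h_\Delta E(U_\Delta))^{1/2}$ is bounded in $L^{3/2}$, we obtain the convergences stated in Theorem \ref{main}.

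\subsection{Passage to the limit}

Let $(\psi,a)$ be admissible, with $\psi''$ of compact support.

$\bullet$ Densities and fluxes: For any state $W$ we have $|Q_j(W)|\ls h_W(1+\Lambda_W)^2$. Since $h_Wu_W^2=h_W^{1/3}(h_W|u_W|^3)^{2/3}$, the functions $Q_j(U_\Delta^*)$ are bounded in $L^{9/7}$ and tend to zero in $L^1(\{h=0\})$. They converge a.e.\ on $\{h>0\}$. By Lemma \ref{cons},
\[
\widehat Q\to Q_0(h,u),\qquad\widehat G\to Q_1(h,u)\qquad\text{in }L^1 .
\]
The initial averages converge to $(h_0,h_0u_0)$ in $L^2\times L^1$, and $|Q_0(W)|\ls h_W+|m_W|+h_W^{3/2}$. Hence $\widehat Q(0,\cdot)\to Q_0(h_0,u_0)$ in $L^1(\T)$.

$\bullet$ Source term: By the mean value theorem, $S=-\tilde h\,(b^+-b^-)$ with $h_\Delta^*\le\tilde h\le h_\Delta$. The difference quotients of $z$ converge to $z'$ in $L^1(\T)$. Therefore
\[
(b^+-b^-)/\dx\to(z')_+-(z')_-=z'\qquad\text{in }L^1(\T).
\]
The function $B$ is bounded, and it is continuous away from the vacuum. So $B_V\tilde h\to hB_{(h,u)}$ a.e.\ and in $L^1$. By Proposition \ref{prop} (i), $B_V\tilde h$ is bounded in $L^\infty(\T;L^2(0,T))$. Approximating $z'$ in $L^1$ by bounded functions, we deduce
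\[
B_VS/\dx\to-hB_{(h,u)}z'\qquad\text{in }L^1 .
\]
The choices $\psi=1$ and $\psi=\xi$, with $a=0$ and $\kappa=0$, now give Definition \ref{def} (ii).

$\bullet$ Sign of the dissipation: Since $f\ge0$, the function $e_V(f-M_V)$ can be negative only where $e_V<0$ and $f>1$. By \eqref{f},
\[
(f-1)_+\le\sigma|\xi|\pin(M_U-M_{U^*}).
\]
On the support of $M_U-M_{U^*}$ we have $-e_U\le b$, and so $-e_V\le b+4E(U|V)^{1/2}$ by \eqref{ee}. Let $\mu'=\av{(f-1)_+}$. Since $0\le a\le1$,
\[
-\av{a_Ve_V(f-M_V)}\le\mu'\big(b+4E(U|V)^{1/2}\big).
\]
As $\av{M_U-M_{U^*}}\le b$, we have $\mu'\le b$ and $\mu'\le\sigma(2b\Pi)^{1/2}$. Consequently,
\[
\sum_{n,i}\dx\,\mu'^2\le\sum_{n,i}\dx\,\mu'b\ls\sum_ib_i^{3/2}\sum_n\dt_n\Pi^{1/2}\ls\max_ib_i^{1/2}\to0 .
\]
Since $E(U|V)$ is summable, the Cauchy--Schwarz inequality shows that the positive part of $-\av{a_Ve_V(f-M_V)}/\dt$ tends to zero in $L^1$.

$\bullet$ Energy inequality: For $0<\kappa<1$, take
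\[
a(\lambda)=(1-\kappa\log_+\lambda)_+,\qquad\psi''(\xi)=a(|\xi|),\qquad\psi(0)=\psi'(0)=0 .
\]
This pair is $\kappa$-admissible, and $\psi''$ has compact support. Test \eqref{pde} with a nonnegative $\theta\in C_c^1([0,T)\times\T)$, and let $\dx\to0$. With $Q_j$ and $B$ evaluated at $(h,u)$, we obtain
\[
\int_0^T\!\!\int_\T\big(Q_0\pa_t\theta+Q_1\pa_x\theta-hBz'\theta\big)dxdt+\int_\T Q_0(h_0,u_0)\theta(0,x)\,dx\ge-C\kappa\|\theta\|_{L^\infty}.
\]
Here $C$ is independent of $\kappa$, by Proposition \ref{prop} (ii). As $\kappa\to0$, $\psi\to\xi^2/2$ in $C^1_{\rm loc}$. Uniformly in $\kappa$,
\[
|Q_0|\le E,\qquad|Q_1|\ls1+h^3+h|u|^3,\qquad h|B|\ls1+E .
\]
By Definition \ref{def} (i), dominated convergence applies and gives Definition \ref{def} (iii). This completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Moments and entropy relations}\label{app}

\begin{lemma}\label{mom}
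For every state $V=(h,u)$ and every $t\in\R$, we have $\av{\mathbf 1_{e_V<t}}=(h+t)_+$ and
\[
\av{\Big(1,\xi,\xi^2,\frac{|v|^2}2,\xi\frac{|v|^2}2\Big)M_V}=\Big(h,\ hu,\ hu^2+\frac{h^2}2,\ E,\ \Big(E+\frac{h^2}2\Big)u\Big).
\]
If $\psi$ is a polynomial of degree at most two and $a\equiv\psi''$, then $k_V=\Psi$ and $Q_j(V)=\av{\xi^jM_V\Psi}$. For any $\psi\in C^2$, along any $C^1$ path of states with $h>0$,
\begin{equation}\label{entrel}
\frac d{d\tau}Q_j(V_\tau)=\nabla_{(h,m)}Q_0(V_\tau)\cdot\frac d{d\tau}\av{\xi^j(1,\xi)M_{V_\tau}},\qquad j=0,1 .
\end{equation}
\end{lemma}

\begin{proof}
Polar coordinates give the area of $\{e_V<t\}$ and $\av{(\xi-u)^2M_V}=\av{\zeta^2M_V}=h^2/2$. The odd centered moments vanish. This yields the listed moments, and also \eqref{rel}.

We have $\int s^2d\nu=1/4$, and the odd moments of $\nu$ vanish. For $\psi=1,\xi,\xi^2/2$, formula \eqref{ent} then reproduces the listed moments, and gives respectively
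\[
\ell_V=1,\qquad\ell_V=\xi,\qquad\ell_V=h-\frac{u^2}2+u\xi=\frac{|v|^2}2-e_V .
\]

For $j=0$, \eqref{entrel} is the chain rule. For $j=1$, in the variables $(h,u)$, it reads
\[
\pa_uQ_1=u\,\pa_uQ_0+h\,\pa_hQ_0,\qquad\pa_hQ_1=u\,\pa_hQ_0+\pa_uQ_0 .
\]
The first identity follows by differentiating \eqref{ent}. The second reduces to
\[
3\int s\,\psi(y)\,d\nu=2\sqrt h\int(1-s^2)\psi'(y)\,d\nu,
\]
which is an integration by parts.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBKP} E. Audusse, F. Bouchut, M.-O. Bristeau, R. Klein and B. Perthame, A fast and stable well-balanced scheme with hydrostatic reconstruction for shallow water flows, SIAM J. Sci. Comput., 25, (2004), 2050--2065.

\bibitem{ABBS} E. Audusse, F. Bouchut, M.-O. Bristeau and J. Sainte-Marie, Kinetic entropy inequality and hydrostatic reconstruction scheme for the Saint-Venant system, Math. Comp., 85, (2016), 2815--2837.

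\bibitem{Ber} F. Berthelin, Convergence of flux vector splitting schemes with single entropy inequality for hyperbolic systems of conservation laws, Numer. Math., 99, (2005), 585--604.

\bibitem{BB} F. Berthelin and F. Bouchut, Relaxation to isentropic gas dynamics for a BGK system with single kinetic entropy, Methods Appl. Anal., 9, (2002), 313--327.

\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace, Journ\'ees \'Equations aux D\'eriv\'ees Partielles, (1987).

\bibitem{B99} F. Bouchut, Construction of BGK models with a family of kinetic entropies for a given system of conservation laws, J. Stat. Phys., 95, (1999), 113--170.

\bibitem{BL} F. Bouchut and X. Lh\'ebrard, Convergence of the kinetic hydrostatic reconstruction scheme for the Saint Venant system with topography, Math. Comp., 90, (2021), 1119--1153.

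\bibitem{CP} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow, Comm. Pure Appl. Math., 63, (2010), 1469--1504.

\bibitem{CH} Y.-P. Choi and B.-H. Hwang, Global existence of weak solutions to a BGK model relaxing to the barotropic Euler equations, Nonlinear Anal., 238, (2024), 113414.

\bibitem{DCL} X. Ding, G.-Q. Chen and P. Luo, Convergence of the fractional step Lax--Friedrichs scheme and Godunov scheme for the isentropic system of gas dynamics, Comm. Math. Phys., 121, (1989), 63--84.

\bibitem{DiP} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, Comm. Math. Phys., 91, (1983), 1--30.

\bibitem{KS} D. Koo and S. Song, Global mild solutions to a BGK model for barotropic gas dynamics, arXiv:2409.04129.

\bibitem{LW} P. G. LeFloch and M. Westdickenberg, Finite energy solutions to the isentropic Euler equations with geometric effects, J. Math. Pures Appl., 88, (2007), 389--429.

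\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, Comm. Pure Appl. Math., 49, (1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys., 163, (1994), 415--431.

\bibitem{Mu} F. Murat, L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, J. Math. Pures Appl., 60, (1981), 309--322.

\bibitem{PS} B. Perthame and C. Simeoni, A kinetic scheme for the Saint-Venant system with a source term, Calcolo, 38, (2001), 201--231.

\bibitem{Tad} E. Tadmor, The numerical viscosity of entropy stable schemes for systems of conservation laws. I, Math. Comp., 49, (1987), 91--103.

\end{thebibliography}
\end{document}
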